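\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\EYD}{\mathcal{E}}

\begin{document}

\title[Vexillary multiplicities via graphs]{Multiplicities of vexillary Schubert varieties via graphs of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Ikeda, Jeon, and Kawago showed that excited Young diagrams count the Hilbert-Samuel multiplicity of a point on a vexillary Schubert variety of classical type. We give a short proof, which treats types A, B, C, and D together and involves no matrix computations.

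Taking graphs makes a classical group an open subset of an ordinary or isotropic Grassmannian. The preimage in the group of a vexillary Schubert variety then becomes an open subset of a Grassmannian Schubert variety, as Singh showed in type A. A suitable choice of reference flag puts the given point in the cell indexed by its outer shape.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert-Samuel multiplicity is one of the first numbers one attaches to a singular point. On a Schubert variety $\Omega_w$ it is constant along Schubert cells, so it is determined by its values at the torus-fixed points $p_v$, for $v\geq w$. One would like a combinatorial rule for these values.

For Grassmannians there are several. A recursion was found by Lakshmibai-Weyman \cite{LW}. In type A, Rosenthal-Zelevinsky expressed the multiplicity as a determinant \cite{RZ}, and Krattenthaler as a number of lattice path families \cite{Kra}. The Lagrangian and maximal orthogonal Grassmannians were treated by Ghorpade-Raghavan \cite{GR} and Raghavan-Upadhyay \cite{RU}. The language of \emph{excited Young diagrams} is due to Ikeda-Naruse \cite{IN} and, independently, Kreiman \cite{Kre1,Kre2}.

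In the flag variety, Li and Yong used Gr\"obner degenerations to obtain a rule for \emph{vexillary} permutations \cite{LY}, and Anderson, Ikeda, Jeon, and Kawago extended it to all classical types \cite{AIJK}. The rule involves two partitions, the \emph{shape} $\lambda$ of $w$ and the \emph{outer shape} $\mu$ of the pair $w\leq v$. It counts the set $\EYD_\mu(\lambda)$ of configurations reached by sliding boxes of $\lambda$ diagonally inside $\mu$. (Definitions are in \S\ref{s.vex} and \S\ref{s.formula}.) For instance, $w=1\,3\,2\,4$ and $v=3\,4\,1\,2$ give $\lambda=(1)$ and $\mu=(2,2)$. The single box has two possible positions, and near $p_v$ the variety $\Omega_w$ is cut out by a $2\times 2$ determinant.

\begin{thm*}[Anderson-Ikeda-Jeon-Kawago]
In each classical type, if $w$ is vexillary and $v\geq w$, then
\[
 \mult_{p_v}\Omega_w=\#\EYD_\mu(\lambda).
\]
\end{thm*}

The purpose of this article is to give a simpler proof. Like the original, it is a reduction to the formula of Ikeda-Naruse for Grassmannians. In \cite{AIJK} the reduction embeds a partial flag variety in a larger one, and constructs an isomorphism of Kazhdan-Lusztig varieties, up to an affine factor, by row-reducing matrices and counting their free entries in each type. It then applies a local isomorphism between the Schubert varieties of an element and of its inverse.

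We avoid all of these steps by working on the group $G\subseteq GL(V)$. Sending $g$ to its graph $\Gamma_g\subset V\oplus V$ is an \emph{open} immersion of $G$ in an ordinary or isotropic Grassmannian, and
\[
 \Gamma_g\cap(E\oplus F)\cong gE\cap F .
\]
A vexillary Schubert variety is defined by conditions $\dim(gE\cap F)\geq k$ in which the spaces $E\oplus F$ form a chain. These are therefore Schubert conditions on $\Gamma_g$, for any flag refining the chain. The refinement is at our disposal, and we choose it so that the given point lies in the cell indexed by $\mu$. The whole argument is contained in \S\ref{s.graph} and \S\ref{s.isom}; the sections before them recall definitions and known facts.

The closest earlier work is that of Singh \cite{S}. He used graphs in this way in type A, and observed that this explains why vexillary and Grassmannian Schubert varieties have the same singularities. Graphs of matrix Schubert varieties had been considered by Knutson-Lam-Speyer \cite{KLS}, and Pawlowski related the vexillary ones to Grassmannian Schubert varieties \cite{P}. The realization of an isometry group as an open set of maximal isotropic subspaces is classical; it underlies the doubling method of Piatetski-Shapiro and Rallis \cite{GPR}. The chain of direct sums and the bilinear form on $V\oplus V$ are those of \cite{AIJK}, where the direct sum construction is attributed to Anderson-Fulton (see \cite{AF12}). What is added here is the use of graphs for vexillary Schubert varieties of types B, C, and D, together with the choice of flag which produces the outer shape.

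\section{Notation and Definitions}\label{s.notation}

The ground field $\KK$ is algebraically closed, with $\operatorname{char}\KK\neq 2$. All subvarieties, including preimages, carry the reduced structure.

\subsection*{Flag varieties}
In type A, the space $V$ has basis $e_1,\ldots,e_n$ and the Weyl group is $W=S_n$. We take $G=GL(V)$, which has the same flag variety as $SL(V)$, and put
\[
 E_p=\Span\{e_1,\ldots,e_p\},\qquad F_q=\Span\{e_{q+1},\ldots,e_n\}.
\]

In the other types, $V$ has basis $e_{\bar n},\ldots,e_{\bar 1},e_1,\ldots,e_n$, where $\bar a=-a$, with a further vector $e_0$ in the middle in type B. It carries a nondegenerate form $\langle\;,\;\rangle$, with $\langle e_a,e_b\rangle=0$ unless $a+b=0$. In type C the form is skew-symmetric and $G=Sp(V)$. In types B and D it is symmetric and $G=SO(V)$. The Weyl group $W$ is the group $W_n$ of signed permutations in types B and C. In type D it is the subgroup $W_n^+$ of those with an even number of negative entries. For $1\leq p,q\leq n$ we have isotropic subspaces
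\[
 E_p=\Span\{e_{\bar n},\ldots,e_{\bar p}\},\qquad F_q=\Span\{e_q,\ldots,e_n\}.
\]
(In type D, the indices $p,q$ of \cite{AIJK} are one less than ours.)

In every type, let $N=\dim V$, let $B$ and $B_-$ be the upper and lower triangular subgroups of $G$, and let $\pi\colon G\to G/B$ be the projection. For $v\in W$ choose a representative $\dot v\in G$, and set $p_v=\pi(\dot v)$. The Schubert variety $\Omega_w$ is the closure of $B_-\cdot p_w$; it contains $p_v$ exactly when $v\geq w$ in Bruhat order. We write
\[
 k_v(q,p)=\dim(\dot vE_p\cap F_q)=
 \begin{cases}
 \#\{a\leq p \mid v(a)>q\} &\text{in type A},\\
 \#\{a\geq p \mid v(a)\leq \bar q\} &\text{in types B, C, D}.
 \end{cases}
\]

\subsection*{Grassmannians}
In type A, let $X$ be the Grassmannian of $N$-planes in $V\oplus V$. In the other types, give $V\oplus V$ the form
\begin{equation}\label{e.form}
 \langle\!\langle (x,y),(x',y')\rangle\!\rangle=\langle x,x'\rangle-\langle y,y'\rangle .
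\end{equation}
In type C, let $X$ be the Lagrangian Grassmannian of isotropic $N$-planes. In types B and D, the isotropic $N$-planes form two disjoint irreducible families, and $X$ is the one containing the diagonal of $V\oplus V$.

A \emph{reference flag} $H_\bullet$ is a maximal chain of subspaces of $V\oplus V$ in type A, and a maximal chain of isotropic subspaces otherwise, indexed so that $\dim H_j=j$. The \emph{jumps} of $L\in X$ are the indices $j_1<j_2<\cdots$ at which $L\cap H_j\neq L\cap H_{j-1}$. The \emph{position} of $L$ is the partition $\nu$ with parts
\[
 \nu_k=c_k-j_k,\qquad\text{where}\quad
 c_k=\begin{cases} N+k&\text{in type A},\\ N+1&\text{in type C},\\ N&\text{in types B, D}.\end{cases}
\]
Zero parts are disregarded. The points of position $\nu$ form the Schubert cell $\Omega^\circ_\nu(H_\bullet)$, an orbit of the Borel subgroup fixing $H_\bullet$. Its closure is the Schubert variety
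\begin{equation}\label{e.grass}
 \Omega_\nu(H_\bullet)=\{L\in X\mid \dim(L\cap H_{c_k-\nu_k})\geq k\text{ whenever }\nu_k>0\},
\end{equation}
of codimension $|\nu|$. This is the usual indexing, by partitions in type A and by strict partitions otherwise; see \cite{FP,IN}.

\section{Vexillary elements and their shapes}\label{s.vex}

\subsection{Triples}
A permutation is \emph{vexillary} if it avoids the pattern $2\,1\,4\,3$. An element of $W_n$ or $W_n^+$ is vexillary if it is so as a permutation of $\bar n,\ldots,\bar 1,1,\ldots,n$. The essential set of a vexillary element $w$ gives its \emph{triple} $(k_i,p_i,q_i)_{1\leq i\leq s}$, which has the following properties.
\begin{enumerate}
\item[(T1)] We have $k_i=k_w(q_i,p_i)$, and $0<k_1<\cdots<k_s$.
\item[(T2)] We have $E_{p_1}\subseteq\cdots\subseteq E_{p_s}$ and $F_{q_1}\subseteq\cdots\subseteq F_{q_s}$.
\item[(T3)] In the Bruhat order of $S_n$ or $W_n$, the element $w$ is the least $u$ such that $k_u(q_i,p_i)\geq k_i$ for all $i$.
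\end{enumerate}
For permutations, see \cite[Lemma 3.10 and \S9]{F}; for signed permutations, see \cite{AF20} and \cite[Theorem 2.3]{A}. The Schubert variety is
\begin{equation}\label{e.vex}
 \Omega_w=\{gB\mid \dim(gE_{p_i}\cap F_{q_i})\geq k_i\text{ for }1\leq i\leq s\}.
\end{equation}
In types A, B, and C this restates (T3), because the right side is closed and $B_-$-stable. In type D it is the description used in \cite{AIJK}. Since (T3) concerns $W_n$ rather than $W_n^+$, we verify that case in Remark~\ref{r.D}.

\subsection{Shape and outer shape}
Set $k_0=0$. The \emph{shape} $\lambda$ of $w$ has parts
\begin{equation}\label{e.shape}
 \lambda_k=\begin{cases}
 q_i-p_i+k_i&\text{in type A},\\
 p_i+q_i-1+k_i-k&\text{in types B, C},\\
 p_i+q_i-2+k_i-k&\text{in type D},
 \end{cases}
 \qquad\text{for }k_{i-1}<k\leq k_i .
\end{equation}
Given $v\geq w$, put $k'_i=k_v(q_i,p_i)$ and $k'_0=0$. These numbers increase weakly, by (T2). The \emph{outer shape} $\mu$ is defined by \eqref{e.shape} with each $k_i$ replaced by $k_i'$; an index with $k'_{i-1}=k'_i$ contributes no parts. These are the partitions attached in \cite[\S3]{AIJK} to the triple of $w$ and to the weak triple of the pair $(w,v)$.

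The cases can be merged. Let $d_i=\dim E_{p_i}+\dim F_{q_i}$, which is $n+p_i-q_i$ in type A and $2n+2-p_i-q_i$ otherwise. Substituting the values of $c_k$, we find in every type
\begin{align}
 c_k-\lambda_k&=d_i-k_i+k &&\text{for }k_{i-1}<k\leq k_i,\label{e.lambda}\\
 c_k-\mu_k&=d_i-k'_i+k &&\text{for }k'_{i-1}<k\leq k'_i.\label{e.mu}
\end{align}

\section{The multiplicity formula}\label{s.formula}

Let $(R,\mathfrak m)$ be the local ring of a $d$-dimensional variety $Y$ at a point $y$. The \emph{multiplicity} $\mult_yY$ is the limit of $d!\,t^{-d}\dim_\KK(R/\mathfrak m^t)$ as $t\to\infty$. It is unchanged on passing to an open neighborhood of $y$, or to a product with affine space. The map $\pi$ is Zariski-locally trivial, and its fiber $B$ is an open subset of an affine space, so
\begin{equation}\label{e.lift}
 \mult_{p_v}\Omega_w=\mult_{\dot v}\pi^{-1}\Omega_w .
\end{equation}

We identify a partition $\nu$ with its diagram $\{(a,b)\mid 1\leq b\leq\nu_a\}$ in type A, and with its shifted diagram $\{(a,b)\mid a\leq b<a+\nu_a\}$ otherwise. Given a subset $C\subseteq\mu$, call a box \emph{vacant} if it lies in $\mu$ but not in $C$. An \emph{elementary excitation} moves one box of $C$ as follows:
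\begin{itemize}
\item in all types, from $(a,b)$ to $(a+1,b+1)$, provided $(a,b+1)$, $(a+1,b)$, and $(a+1,b+1)$ are vacant;
\item in type C, also from $(a,a)$ to $(a+1,a+1)$, provided $(a,a+1)$ and $(a+1,a+1)$ are vacant;
\item in types B and D, also from $(a,a)$ to $(a+2,a+2)$, provided $(a,a+1)$, $(a+1,a+1)$, $(a+1,a+2)$, and $(a+2,a+2)$ are vacant.
\end{itemize}
For $\lambda\subseteq\mu$, let $\EYD_\mu(\lambda)$ consist of the subsets of $\mu$ reached from $\lambda$ by zero or more such moves.

The formula of Ikeda-Naruse \cite[\S9]{IN} for the Grassmannian $X$ reads as follows.\footnote{It is stated there at torus-fixed points and for a standard flag, to which one reduces by the group action. It is also stated over $\mathbb C$. As in \cite{AIJK}, we use that these Grassmannian multiplicities do not depend on the characteristic, by \cite{LW}.} If a point $L$ of $\Omega_\lambda(H_\bullet)$ has position $\mu$, then $\lambda\subseteq\mu$ and
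\begin{equation}\label{e.IN}
 \mult_L\Omega_\lambda(H_\bullet)=\#\EYD_\mu(\lambda).
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{AIJK}}]\label{t.main}
Suppose $G$ has type A, B, C, or D. For a vexillary $w\in W$ of shape $\lambda$, and any $v\geq w$ with outer shape $\mu$, we have
\[
 \mult_{p_v}\Omega_w=\#\EYD_\mu(\lambda).
\]
\end{theorem}

\begin{example}[Types B and C]
The element $w=1\,\bar2\,3$ has $s=1$ and $(k_1,p_1,q_1)=(1,2,2)$, so $\lambda=(3)$. For $v=1\,\bar3\,\bar2$ we get $k_1'=2$ and $\mu=(4,3)$. The boxes of $\lambda$ can drop to the second row one at a time, starting from the right, except that in type B the diagonal box cannot move. The multiplicity is $4$ in type C and $3$ in type B.
\end{example}

\begin{example}[Type D]
The triple of $w=\bar1\,\bar2\,3\,4$ has entries $(1,2,2)$ and $(2,1,1)$, so $\lambda=(2,0)$. For $v=\bar1\,\bar2\,\bar3\,\bar4$ we get $(k_1',k_2')=(3,4)$ and $\mu=(4,3,2,0)$. The off-diagonal box can sit at $(1,2)$, $(2,3)$, or $(3,4)$. In the last case the diagonal box can also move to $(3,3)$. The multiplicity is $4$.
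\end{example}

\section{The graph embedding}\label{s.graph}

For $g\in\End(V)$, let $\Gamma_g=\{(x,gx)\mid x\in V\}\subset V\oplus V$.

\begin{lemma}\label{l.graph}
The map $\gamma\colon g\mapsto\Gamma_g$ is an open immersion $G\hookrightarrow X$. For $g\in G$ and any subspaces $E,F\subseteq V$,
\begin{equation}\label{e.dim}
 \dim\bigl(\Gamma_g\cap(E\oplus F)\bigr)=\dim(gE\cap F).
\end{equation}
\end{lemma}

\begin{proof}
Taking graphs identifies $\End(V)$ with a standard affine chart of the Grassmannian of all $N$-planes, namely the planes transverse to $0\oplus V$. In type A, the group $GL(V)$ is open in this chart. In the other types, \eqref{e.form} shows that $\Gamma_g$ is isotropic if and only if $g$ preserves $\langle\;,\;\rangle$. So in type C, the chart meets $X$ in $Sp(V)$. In types B and D, it meets $X$ in an irreducible, open and closed subset of $O(V)$ containing the identity, that is, in $SO(V)$.

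For \eqref{e.dim}, the map $(x,gx)\mapsto gx$ is an isomorphism between the two spaces.
\end{proof}

\section{A local isomorphism with a Grassmannian Schubert variety}\label{s.isom}

Keep $w$, $v$, $\lambda$, and $\mu$ as in Theorem~\ref{t.main}.

\begin{theorem}\label{t.isom}
There is a reference flag $H_\bullet$ such that
\[
 \Gamma_{\dot v}\in\Omega_\mu^\circ(H_\bullet)\qquad\text{and}\qquad
 \pi^{-1}\Omega_w=\gamma^{-1}\Omega_\lambda(H_\bullet).
\]
\end{theorem}

\begin{proof}
Let $S_i=E_{p_i}\oplus F_{q_i}$, of dimension $d_i$. These spaces form a chain by (T2), and they are isotropic in types B, C, and D. By \eqref{e.dim}, we have $\dim(\Gamma_{\dot v}\cap S_i)=k'_i$. Lemma~\ref{l.flag} below, together with \eqref{e.mu}, gives a reference flag with $H_{d_i}=S_i$ for which $\Gamma_{\dot v}$ has position $\mu$. This is the first assertion. (The case $v=w$ shows that $\lambda$ also indexes a Schubert cell of $X$.)

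By \eqref{e.vex} and \eqref{e.dim}, an element $g\in G$ lies in $\pi^{-1}\Omega_w$ if and only if
\[
 \dim(\Gamma_g\cap H_{d_i})\geq k_i\qquad\text{for }1\leq i\leq s.
\]
Each step down the flag lowers the dimension of the intersection by at most one. So the $i$th condition implies $\dim(\Gamma_g\cap H_{d_i-k_i+k})\geq k$ for $k_{i-1}<k\leq k_i$, and it is itself the case $k=k_i$. By \eqref{e.lambda}, the conditions are therefore equivalent to
\begin{equation}\label{e.all}
 \dim(\Gamma_g\cap H_{c_k-\lambda_k})\geq k\qquad\text{for }1\leq k\leq k_s .
\end{equation}

Comparing with \eqref{e.grass}, it remains to see that a condition with $\lambda_k=0$ is redundant. In type A it holds for every $N$-plane, and in types B and C it does not occur. In type D it occurs only when $k=k_s$ and $p_s=q_s=1$, and it says $\dim(\Gamma_g\cap S_s)\geq k_s$. The left side equals $\dim(gE_1\cap F_1)$. This is even, because $gE_1$ and $E_1$ are maximal isotropic subspaces in the same family and $E_1\cap F_1=0$. Taking $g=\dot w$ shows that $k_s$ is even too. So the condition follows from the one for $k=k_s-1$, which gives $\dim(\Gamma_g\cap S_s)\geq k_s-1$.
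\end{proof}

The required flag is obtained by postponing each jump as long as possible.

\begin{lemma}\label{l.flag}
Let $L\in X$, and let $0=S_0\subseteq S_1\subseteq\cdots\subseteq S_s$ be subspaces of $V\oplus V$, isotropic in types B, C, and D. Put $d_i=\dim S_i$ and $a_i=\dim(L\cap S_i)$. There is a reference flag with $H_{d_i}=S_i$ for which the position $\nu$ of $L$ satisfies
\[
 c_k-\nu_k=d_i-a_i+k\qquad\text{for }a_{i-1}<k\leq a_i,\quad 1\leq i\leq s,
\]
and has no other nonzero parts.
\end{lemma}

\begin{proof}
We first add a top term $S_{s+1}$ to the chain, defining $d_{s+1}$ and $a_{s+1}$ accordingly. In type A, take $S_{s+1}=V\oplus V$. Otherwise, the space $S_s^\perp/S_s$ is nondegenerate and even-dimensional, and the image of $L\cap S_s^\perp$ in it is isotropic. Enlarge this image to a maximal isotropic subspace, and let $S_{s+1}/S_s$ be an isotropic complement of the latter. Then $S_{s+1}$ is maximal isotropic, and $L\cap S_{s+1}=L\cap S_s$.

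For $1\leq i\leq s+1$, the image of $L\cap S_i$ in $S_i/S_{i-1}$ has dimension $a_i-a_{i-1}$. Let $R_i/S_{i-1}$ be a complement to it, so that $L\cap R_i=L\cap S_{i-1}$. Take any reference flag refining
\[
 S_0\subseteq R_1\subseteq S_1\subseteq R_2\subseteq\cdots\subseteq R_{s+1}\subseteq S_{s+1}.
\]
There are no jumps between $S_{i-1}$ and $R_i$. From $R_i$ to $S_i$ there are $a_i-a_{i-1}$ steps, and the intersection with $L$ gains $a_i-a_{i-1}$ dimensions, so every step is a jump. Hence $j_k=d_i-a_i+k$ for $a_{i-1}<k\leq a_i$. For $i\leq s$ this is the stated formula. For $i=s+1$, it gives $j_k=N+k=c_k$ in type A, so those parts are zero; in the other types the range of $k$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.graph} and Theorem~\ref{t.isom}, the map $\gamma$ identifies $\pi^{-1}\Omega_w$ with an open subset of $\Omega_\lambda(H_\bullet)$, and takes $\dot v$ to a point of position $\mu$. Now \eqref{e.lift} and \eqref{e.IN} give
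\[
 \mult_{p_v}\Omega_w=\mult_{\dot v}\pi^{-1}\Omega_w
 =\mult_{\Gamma_{\dot v}}\Omega_\lambda(H_\bullet)=\#\EYD_\mu(\lambda).\qedhere
\]
\end{proof}

\begin{remark}\label{r.D}
Here is the verification of \eqref{e.vex} in type D. Let $Z$ be its right side. Without using \eqref{e.vex}, the proof of Theorem~\ref{t.isom} shows that $\pi^{-1}Z=\gamma^{-1}\Omega_\lambda(H_\bullet)$. This is an open subset of an irreducible variety, and it contains $\dot w$ by (T1). So $Z$ is irreducible, closed, and $B_-$-stable, which means that $Z=\Omega_u$ for some $u\leq w$ in $W_n^+$. The relation $u\leq w$ persists in $W_n$, since the positive roots of type $D_n$ are among those of type $C_n$. On the other hand, $p_u\in Z$ gives $u\geq w$ in $W_n$, by (T3). Thus $u=w$.
\end{remark}

\begin{remark}
Theorem~\ref{t.isom} applies equally to any local invariant preserved by smooth morphisms. It does not assert the global isomorphism of Kazhdan-Lusztig varieties in \cite[Theorem 7.1]{AIJK}, which the multiplicity formula does not require.
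\end{remark}

\begin{thebibliography}{AIJK}

\bibitem[A]{A} D.~Anderson, \emph{Diagrams and essential sets for signed permutations}, Electron. J. Combin. \textbf{25} (2018); arXiv:1612.08670.

\bibitem[AF12]{AF12} D.~Anderson and W.~Fulton, \emph{Degeneracy loci, Pfaffians, and vexillary signed permutations in types B, C, and D}, arXiv:1210.2066.

\bibitem[AF20]{AF20} D.~Anderson and W.~Fulton, \emph{Vexillary signed permutations revisited}, Algebr. Comb. \textbf{3} (2020), 1041--1057.

\bibitem[AIJK]{AIJK} D.~Anderson, T.~Ikeda, M.~Jeon, and R.~Kawago, \emph{The multiplicity of a singularity in a vexillary Schubert variety}, arXiv:2112.07375.

\bibitem[F]{F} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[FP]{FP} W.~Fulton and P.~Pragacz, \emph{Schubert Varieties and Degeneracy Loci}, Lecture Notes in Math. 1689, Springer, 1998.

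\bibitem[GPR]{GPR} S.~Gelbart, I.~Piatetski-Shapiro, and S.~Rallis, \emph{Explicit Constructions of Automorphic $L$-Functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[GR]{GR} S.~R.~Ghorpade and K.~N.~Raghavan, \emph{Hilbert functions of points on Schubert varieties in the symplectic Grassmannian}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5401--5423.

\bibitem[IN]{IN} T.~Ikeda and H.~Naruse, \emph{Excited Young diagrams and equivariant Schubert calculus}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5193--5221.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam, and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem[Kra]{Kra} C.~Krattenthaler, \emph{On multiplicities of points on Schubert varieties in Grassmannians}, S\'em. Lothar. Combin. \textbf{45} (2001), Article B45c.

\bibitem[Kre1]{Kre1} V.~Kreiman, \emph{Schubert classes in the equivariant K-theory and equivariant cohomology of the Grassmannian}, preprint, 2005.

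\bibitem[Kre2]{Kre2} V.~Kreiman, \emph{Schubert classes in the equivariant K-theory and equivariant cohomology of the Lagrangian Grassmannian}, preprint, 2006.

\bibitem[LW]{LW} V.~Lakshmibai and J.~Weyman, \emph{Multiplicities of points on a Schubert variety in a minuscule $G/P$}, Adv. Math. \textbf{84} (1990), 179--208.

\bibitem[LY]{LY} L.~Li and A.~Yong, \emph{Some degenerations of Kazhdan-Lusztig ideals and multiplicities of Schubert varieties}, Adv. Math. \textbf{229} (2012), 633--667.

\bibitem[P]{P} B.~Pawlowski, \emph{Universal graph Schubert varieties}, arXiv:1902.09168.

\bibitem[RU]{RU} K.~N.~Raghavan and S.~Upadhyay, \emph{Hilbert functions of points on Schubert varieties in orthogonal Grassmannians}, J. Algebraic Combin. \textbf{31} (2010), 355--409.

\bibitem[RZ]{RZ} J.~Rosenthal and A.~Zelevinsky, \emph{Multiplicities of points on Schubert varieties in Grassmannians}, J. Algebraic Combin. \textbf{13} (2001), 213--218.

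\bibitem[S]{S} R.~Singh, \emph{Conormal varieties of covexillary Schubert varieties}, arXiv:2203.14407.

\end{thebibliography}

\end{document}
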